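\documentclass{llncs}
\usepackage{amsmath}

\newcommand{\NP}{{\sf NP}}
\newcommand{\W}{\ensuremath{\mathsf{W}}}
\newcommand{\IDP}{\textsc{Induced Disjoint Paths}}
\newcommand{\kIDP}{\textsc{$k$-Induced Disjoint Paths}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Induced Disjoint Paths in Graphs\\ with No Long Claws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The \IDP{} problem asks whether $k$ given pairs of vertices can be joined by pairwise disjoint and non-adjacent paths. Golovach, Paulusma and van Leeuwen proved that it is fixed-parameter tractable on claw-free graphs. We determine how far the forbidden claw can be lengthened. Let $rS_{\ell,\ell,\ell}$ be the disjoint union of $r$ claws whose legs have length~$\ell$. For every $r$, we prove that the problem on $rS_{\ell,\ell,\ell}$-free graphs is fixed-parameter tractable if $\ell\leq 2$ and \W[1]-hard if $\ell\geq 3$. We also solve it in $f(k)n^{O(k)}$ time for all $r$ and $\ell$. For $\ell\geq3$ this exponent is optimal up to a logarithmic factor under the Exponential Time Hypothesis. Our algorithm completes the classification of Martin, Paulusma, Smith and van Leeuwen: for every fixed $k\geq 2$, the problem is polynomial-time solvable on $H$-free graphs if every component of $H$ is a path or a subdivided claw, and it is \NP-complete otherwise.
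\end{abstract}

\section{Introduction}\label{s-intro}

Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. Paths are \emph{mutually induced} if they are pairwise anticomplete. We study the following problem, parameterized by $k$.

\medskip\noindent
\IDP\\
{\it Instance:} a graph $G$ and $2k$ distinct \emph{terminals} $s_1,t_1,\ldots,s_k,t_k$.\\
{\it Question:} are there mutually induced paths $P_1,\ldots,P_k$, with $P_i$ from $s_i$ to $t_i$?

\medskip\noindent
For fixed $k$ we write \kIDP. If edges between the paths are allowed, we obtain {\sc Disjoint Paths}, which is fixed-parameter tractable~\cite{RS95}. The induced problem is \NP-complete already for $k=2$~\cite{Bi91,Fe89}, so one asks which restrictions on $G$ make it tractable.

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The \emph{subdivided claw} $S_{a,b,c}$ consists of a center and three pendant paths with $a$, $b$ and $c$ edges. Thus $S_{1,1,1}$ is the claw and $S_{1,1,2}$ is the chair. Let $\mathcal S$ be the class of graphs whose components are paths and subdivided claws. Every graph in $\mathcal S$ is an induced subgraph of some $rS_{\ell,\ell,\ell}$, the disjoint union of $r$ copies of $S_{\ell,\ell,\ell}$.

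\subsection{Known Results for Special Graph Classes}

Fiala et al.~\cite{FKLP12} solved \kIDP{} on claw-free graphs in polynomial time for every $k$. Golovach, Paulusma and van Leeuwen~\cite{GPV15} strengthened this to fixed-parameter tractability.

Martin, Paulusma, Smith and van Leeuwen studied $H$-free graphs in general. With $k$ in the input, the problem is \NP-complete unless $H$ is a linear forest. For linear forests it takes quasipolynomial time, and polynomial time if $H$ is an induced subgraph of the union of a six-vertex path and three-vertex paths~\cite{MPSVa}. For fixed $k\geq2$, they proved \NP-completeness for all $H\notin\mathcal S$. They gave a polynomial-time algorithm when $H$ is contained in the disjoint union of a linear forest and one chair~\cite{MPSVb}. The remaining graphs of $\mathcal S$, such as $S_{1,1,3}$ or two disjoint claws, were left open.

For fixed $k$, the problem is also polynomial-time solvable on planar graphs~\cite{KK12} and on (theta, wheel)-free graphs~\cite{RTV21}. It remains \NP-complete on string graphs~\cite{ABPT25}.

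\subsection{Related Problems}

The problems {\sc $k$-in-a-Path} and {\sc $k$-in-a-Cycle} ask for an induced path or cycle through $k$ given vertices. Both are fixed-parameter tractable on claw-free graphs~\cite{GPV15}. Chudnovsky and Seymour~\cite{CS10} characterized when three given vertices lie in an induced tree.

Some of our tools come from work on {\sc Maximum Weight Independent Set}. Applying the three-in-a-tree theorem to graphs without long claws is an idea of Chudnovsky et al.~\cite{CPPT20}; see also Majewski et al.~\cite{MMN22}. Extending an argument of Farber~\cite{Fa89}, Brandst\"adt and Mosca~\cite{BM18} covered all independent sets of an $rS_{1,1,1}$-free graph by polynomially many claw-free subgraphs. Sets of this kind are known as containers~\cite{ACPRT21}. For general $H$, Gartland and Lokshtanov~\cite{GL20} pass from $rH$-free to $H$-free graphs at quasipolynomial cost.

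Finally, our hardness proof goes through a routing problem with forbidden transitions. Bellitto et al.~\cite{BLOPS20} proved \W[1]-hardness for a closely related problem on a linear forest with few extra vertices.

\subsection{Our Results}

We show that, for every $r\geq1$,
\begin{quote}
\IDP{} on $rS_{\ell,\ell,\ell}$-free graphs is fixed-parameter tractable if $\ell\leq2$, and \W[1]-hard if $\ell\geq3$.
\end{quote}
The claw-free case is $r=\ell=1$. The positive part is Theorem~\ref{t-fpt} in Section~\ref{s-fpt}. It covers, for example, graphs without $r$ pairwise anticomplete induced chairs. In the same section we give an $f(k)n^{O(k)}$-time algorithm for all $r$ and $\ell$ (Theorem~\ref{t-xp}). This settles all cases of fixed $k$ left open in~\cite{MPSVb}. The negative part is Theorem~\ref{t-hard} in Section~\ref{s-hard}.

The algorithms have two main ingredients. The first is a polynomial family of $S_{\ell,\ell,\ell}$-free containers for solutions. The second is a dynamic program over extended strip decompositions that remembers only a constant number of vertices at a time. As in~\cite{FKLP12,GPV15}, the part of the graph that resembles a line graph is handed to the algorithm of Robertson and Seymour.

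Our definition of the problem is that of~\cite{MPSVb}. In~\cite{GPV15}, terminals of different pairs may also be adjacent or coincide. Section~\ref{s-related} shows that our method recovers the claw-free theorem in that generality, and that Theorem~\ref{t-xp} holds under both definitions. We prove Theorem~\ref{t-fpt} only for the definition above.

\section{Preliminaries}

{\bf Basic Terminology.}
We identify vertex sets with the subgraphs they induce, and write $X+x$ for $X\cup\{x\}$. Neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$. A vertex is \emph{complete to} a set if it is adjacent to all its vertices. To \emph{complete} a set is to make it a clique. A \emph{linear forest} is a disjoint union of paths. Solution paths are taken to be induced, so their union is an induced linear forest. The letter $f$ stands for various computable functions.

To \emph{guess} something is to try all possibilities. We describe the branch in which all guesses are right. Any other branch is abandoned if one of its steps fails. Every solution is checked before it is reported, so wrong guesses do no harm.

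\begin{lemma}[\cite{RS95}]\label{l-rs}
{\sc Disjoint Paths} with $k$ pairs can be solved, and a solution found, in $f(k)n^{O(1)}$ time.
\end{lemma}

\begin{lemma}[\cite{Al98}]\label{l-alon}
Consider a finite family of nonempty sets, each a union of at most $D$ closed intervals of the line. If no $q+1$ members are pairwise disjoint, then some set of at most $2D^2q$ points meets every member.
\end{lemma}

\begin{lemma}[\cite{NSS95}]\label{l-hash}
In $f(j)n^{O(1)}$ time one can list maps from an $n$-element set to $\{1,\ldots,j\}$ such that every subset of size at most $j$ is mapped injectively by one of them.
\end{lemma}

\head{Extended Strip Decompositions.}
Let $\Gamma$ be a connected graph with at least three distinguished vertices, called \emph{tips}. Let $R$ be a simple graph, whose vertices we call \emph{nodes}. Give every edge $e=uv$ of $R$ a \emph{strip} $\eta(e)\subseteq V(\Gamma)$ with two \emph{end-sets} $\eta(e,u),\eta(e,v)\subseteq\eta(e)$, such that the strips are pairwise disjoint. Let $C_v$ be the union of the end-sets at $v$. A \emph{spot} of $e$ is a vertex in both its end-sets. A \emph{floater} is a component of the graph obtained from $\Gamma$ by deleting all strips. We call this structure a \emph{frame} if the following hold.
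\begin{itemize}
\item[(F1)] Vertices of distinct strips $\eta(e),\eta(e')$ are adjacent if and only if they lie in $\eta(e,v)$ and $\eta(e',v)$ for a common end $v$.
\item[(F2)] Every floater $F$ is assigned a \emph{base}. This is either a node $v$ with $N(F)\subseteq C_v$, or a triangle of $R$ such that $N(F)$ consists of spots of its edges.
\item[(F3)] Every tip $z$ has a node $\rho$ of degree one, its \emph{root}, with $C_\rho=\{z\}$.
\end{itemize}
An extended strip decomposition becomes a frame when its vertex and triangle sets are split into components. The three-in-a-tree theorem therefore gives the following; see~\cite{MMN22} for the formulation we use.

\begin{lemma}[{\cite[Section 6]{CS10}}]\label{l-cs}
In polynomial time one can find either an induced tree of $\Gamma$ containing three tips, or a frame.
\end{lemma}

A \emph{rung} of $e=uv$ is a path in $\eta(e)$ whose first vertex is its only vertex in $\eta(e,u)$ and whose last vertex is its only vertex in $\eta(e,v)$. A frame is \emph{reduced} if it also satisfies the following.
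\begin{itemize}
\item[(F4)] Every end-set is nonempty, and each of its vertices is an end of a rung.
\item[(F5)] For distinct nodes $u,u',v$, there are disjoint paths in $R-v$ from $u$ and $u'$ to roots. Every node other than a root has degree at least three.
\end{itemize}

\begin{lemma}\label{l-reduce}
A frame can be turned into a reduced frame in polynomial time.
\end{lemma}

\begin{proof}
We apply three operations as long as possible.

First, let $e=uv$ and suppose that $a\in\eta(e,v)$ is not an end of a rung. Remove from $\eta(e)$ the vertex $a$ and every component of $\eta(e)\setminus(\eta(e,u)\cup\eta(e,v))$ that contains a neighbor of $a$. No removed vertex has a neighbor in $\eta(e,u)\setminus\eta(e,v)$, so these vertices join a floater based at $v$. A tip is never removed, because a shortest path from it to another tip starts with a rung.

Second, if both end-sets of $e$ are empty, then $\eta(e)$ is empty, as $\Gamma$ is connected. Delete $e$, and base the floaters of each triangle through $e$ at its third node.

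Third, suppose that a connected set $J$ of nodes contains no root and $|N(J)|\leq2$. If $|N(J)|\leq1$, delete $J$. The strips of the deleted edges join floaters based at the node of $N(J)$. (As $\Gamma$ is connected, this node is not a root, and the strips are empty if there is no such node.) If $N(J)=\{u,v\}$, replace $J$ and the edge $uv$, if present, by a single edge $uv$. Its strip is the union of the replaced strips and of all floaters whose base meets $J$. Its end-sets are the unions of the replaced end-sets at $u$ and at $v$.

Each operation preserves (F1)--(F3). It either shrinks $R$, or keeps $R$ and shrinks a strip. At the end (F4) holds, and for every set $X$ of at most two nodes, each component of $R-X$ contains a root. This gives the degree condition in (F5), and the paths exist by Menger's theorem. \qed
\end{proof}

In a reduced frame, take a path of $R$ from a non-root node $v$ to a root. A \emph{leg} along this path is the union of one rung for each of its edges. A leg is connected and contains a tip. Its first vertex is its only vertex in $C_v$, and can be any vertex of the first end-set. A leg avoids $C_w$ for every node $w$ off the path. Legs along disjoint paths are anticomplete.

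\section{Mutually Induced Disjoint Paths}\label{s-fpt}

\begin{theorem}\label{t-fpt}
For every fixed $r$, \IDP{} is fixed-parameter tractable on $rS_{2,2,2}$-free graphs.
\end{theorem}

\begin{theorem}\label{t-xp}
For all fixed $r$ and $\ell$, \IDP{} can be solved in $f(k)n^{O(k)}$ time on $rS_{\ell,\ell,\ell}$-free graphs.
\end{theorem}

We give the common algorithm first and prove its lemmas afterwards. It uses the following notions.

Let $L$ be an induced linear forest and $y\notin L$. A \emph{tail} of $y$ is an $\ell$-vertex subpath of $L$ in which exactly one vertex, an end, is adjacent to $y$. We say that $L$ has \emph{defect} at most $\delta$ if, for every $y\notin L$, at most $\delta$ paths of $L$ contain a neighbor of $y$ but no tail of $y$. A \emph{long tripod} is an induced subdivided claw whose leaves are terminals, none of them adjacent to the center.

A \emph{marked graph} is a graph with a family of disjoint cliques, called \emph{marks}. An \emph{arm} of a vertex $c$ is a connected set that avoids $c$, contains a neighbor of $c$, and meets a mark not containing $c$. A marked graph is \emph{thin} if no vertex has three pairwise anticomplete arms.

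Suppose that a set $M$ has exactly one vertex in each of some marks. The \emph{pattern} of $M$ on these marks is their partition according to the components of $M$. Patterns on marks together with single vertices of $M$ are defined in the same way. In {\sc Marked Linkage} we are given a marked graph and a partition of its marks into classes of size at most two. We seek a set that has exactly one vertex in every mark and has this partition as its pattern.

\medskip\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Algorithm and Proof of Theorems~\ref{t-fpt} and~\ref{t-xp}}

\medskip\noindent
We may assume that $\ell\geq2$. Let $L$ be the union of the paths of a solution.

\head{Step 1. Separate the terminal pairs.}\\
Reject if terminals of different pairs are adjacent. Delete every vertex adjacent to terminals of two different pairs. Whenever $s_i$ and $t_i$ are adjacent, delete $N[\{s_i,t_i\}]$ and drop this pair.

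\head{Step 2. Bound the defect.}\\
If $\ell=2$, do nothing. On a path whose terminals are not adjacent to $y$, the first neighbor of $y$ and its predecessor form a tail. So $L$ has defect at most~$1$.

If $\ell\geq3$, guess the first $\ell+1$ vertices of $L$ from each terminal, or the whole path if it is shorter. Delete all unguessed neighbors of the first $\ell$ of them. This creates $n^{O(k)}$ branches. Now $L$ has defect $0$, and every vertex at distance less than $\ell$ from a terminal has degree at most two.

\head{Step 3. Remove all long claws.}\\
Lemma~\ref{l-container} lists polynomially many $S_{\ell,\ell,\ell}$-free induced subgraphs, one of which contains $L$. Guess it. It has no long tripod, since by Step~2 a long tripod would contain $S_{\ell,\ell,\ell}$.

\head{Step 4. Reduce to thin marked graphs.}\\
Lemma~\ref{l-mark} yields at most $2^k$ thin instances of {\sc Marked Linkage}, each with at most $2k$ marks.

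\head{Step 5. Solve the thin instances.}\\
Lemma~\ref{l-thin} does this in $f(k)n^{O(1)}$ time.

\noindent\rule{\textwidth}{0.1mm}

\subsection{Containers}

\begin{lemma}\label{l-container}
For fixed $\ell,r,\delta$ there is a polynomial-time algorithm that, given an $rS_{\ell,\ell,\ell}$-free graph $G$, lists $S_{\ell,\ell,\ell}$-free induced subgraphs such that every induced linear forest of defect at most $\delta$ is contained in one of them.
\end{lemma}

\begin{proof}
Write $S=S_{\ell,\ell,\ell}$, and let $q=3\ell+1$ be its order. A \emph{copy} is an induced subgraph isomorphic to $S$. We use induction on $r$, for all $\delta$ at once. If there is no copy, output $G$. Otherwise fix $L$ of defect at most $\delta$. We build a container for $L$ from a bounded number of vertices and of outputs of recursive calls. The algorithm tries all choices and keeps the $S$-free results.

Order $L$ as $v_1,v_2,\ldots$, path by path, and let $L_i=\{v_1,\ldots,v_i\}$. For $y\notin L_i$, list the neighbors of $y$ along each path of $L_i$. Cut the list between consecutive neighbors at distance more than $\ell$. Each part spans a subpath, which we call a \emph{run} of $y$ on $L_i$. A vertex $y\in L_i$ has the single run $N[y]\cap L_i$. Let $d=\delta+5$.

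\medskip\noindent
{\it Claim. If $L_i+y$ is $S$-free, then $y$ has at most $d$ runs on $L_i$.}

\smallskip\noindent
We may assume that $y\notin L_i$. It has no three pairwise anticomplete tails in $L_i$. As $L_i$ has defect at most $\delta+1$, at most $\delta+3$ of its paths contain a neighbor of $y$. Every run that is not the last on its path is followed by a tail that starts at its last vertex. These tails are pairwise anticomplete, so there are at most two such runs. This proves the claim.

\medskip
A copy is \emph{$i$-tame} if each of its vertices has at most $d$ runs on $L_i$. Its \emph{trace} is the union of these runs, and consists of at most $D=dq$ intervals of our order. Call $i$ \emph{good} if some $q+1$ $i$-tame copies, not necessarily distinct, have pairwise disjoint traces. Then $0$ is good. Let $i\leq |L|$ be the largest good index, with copies $X_1,\ldots,X_{q+1}$ and traces $T_1,\ldots,T_{q+1}$.

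The forest $L_i\setminus T_j$ lies in the $(r-1)S$-free graph $G-N[X_j]$. All but at most $2D+2$ of its paths are paths of $L$, so its defect is at most $\delta+2D+2$. By induction, the recursive call on $G-N[X_j]$ lists an $S$-free set $C_j\supseteq L_i\setminus T_j$. Let $C$ be the set of vertices that lie in at least $q$ of $C_1,\ldots,C_{q+1}$. The traces are disjoint, so $L_i\subseteq C$. Any $q$ vertices of $C$ lie in a common $C_j$, so $C$ is $S$-free. If $L_i=L$, we are done.

Otherwise $i+1$ is not good. Hence the traces of the $(i+1)$-tame copies are nonempty, and no $q+1$ of them are pairwise disjoint. By Lemma~\ref{l-alon}, some set $P\subseteq L_{i+1}$ of at most $2D^2q$ vertices meets all of them. Add $v_{i+1}$ to $P$. Guess the vertices within distance $\ell+2$ of $P$ along $L$. Delete every unguessed neighbor of those within distance $\ell+1$. The resulting graph $G'$ contains $L$.

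A vertex outside $L$ with a run that meets $P$ has been deleted. A vertex of $L\cap N[P]$ lies in no copy in $G'$, because all vertices within distance $\ell$ of it have degree at most two. So $G'$ has no $(i+1)$-tame copy, and $C'=(C+v_{i+1})\cap V(G')$ is $S$-free. Put
\[
A=\{y\in V(G') : C'+y\text{ is $S$-free}\}.
\]
As $L_{i+1}\subseteq C'$, the claim shows that every vertex of $A$ has at most $d$ runs on $L_{i+1}$. Every vertex of $L$ has at most one. Thus any copy in $A\cup L$ would be $(i+1)$-tame, and so $A\cup L$ is $S$-free. Since $C'\subseteq A$, it follows that $L\subseteq A$. Hence $A$ is the required container. \qed
\end{proof}

\subsection{Thin Marked Graphs}

\begin{lemma}\label{l-mark}
An instance that has passed Step~1 and has no long tripod can be reduced to at most $2^k$ thin instances of {\sc Marked Linkage} with at most $2k$ marks. It has a solution if and only if one of them does.
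\end{lemma}

\begin{proof}
Guess which paths have length two. For such a pair, delete the neighbors of $s_i$ and $t_i$ that are not common, and let $N(s_i)$ be a mark that forms a class by itself. For any other pair, delete the common neighbors, and let the marks $N(s_i)$ and $N(t_i)$ form a class. Call the resulting graph $G_0$. The marks are disjoint by Step~1. Delete the terminals and complete each mark. A set with one vertex in each mark contains no added edge, so solutions correspond.

Suppose that a vertex $c$ has three pairwise anticomplete arms. Every mark meets at most one of them. Add to each arm one terminal for every mark it meets, namely a terminal with that mark as its neighborhood. In $G_0$ the enlarged arms are connected and pairwise anticomplete. Each contains a neighbor of $c$ and a terminal not adjacent to $c$. Shortest paths from $c$ to these terminals through the enlarged arms form a long tripod, a contradiction. \qed
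\end{proof}

Let $\Gamma$ be a marked graph and $A_1,\ldots,A_m\subseteq U\subseteq V(\Gamma)$. We obtain $\Gamma\langle U;A_1,\ldots,A_m\rangle$ from $\Gamma[U]$ by completing each $A_i$ and adding a vertex $z_i$ with neighborhood $A_i$. We call $A_i$ a \emph{port} and $z_i$ its \emph{tip}. The marks are the old marks restricted to $U$, and the sets $\{z_i\}$. A \emph{handle} for $U$ is a connected set that is disjoint from $U$ and meets a mark disjoint from $U$.

\begin{lemma}\label{l-handle}
Let $\Gamma$ be thin, let $N_1,\ldots,N_m$ be pairwise anticomplete handles for $U$, and let $A_i=N(N_i)\cap U$. Then $\Gamma\langle U;A_1,\ldots,A_m\rangle$ is thin.
\end{lemma}

\begin{proof}
Suppose that $c$ has three pairwise anticomplete arms in the new graph. The neighborhood of a tip is a clique, so $c\in U$. Each clique $A_i+z_i$ meets at most one arm. If it meets one, add $N_i$ to that arm. Then remove the new tips. The resulting sets are pairwise anticomplete arms of $c$ in $\Gamma$, a contradiction. \qed
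\end{proof}

\subsection{Pieces}

\begin{lemma}\label{l-thin}
{\sc Marked Linkage} on thin graphs with $\kappa$ marks can be solved in $f(\kappa)n^{O(1)}$ time.
\end{lemma}

The proof occupies this subsection and the next two. Let $G$ be a thin instance with a solution. Taking shortest paths inside its components, we obtain a solution $L^*$ that is an induced linear forest. Let $x_W$ be its vertex in the mark $W$. The vertices $x_W$ are exactly the ends of the paths of $L^*$.

For $K\subseteq V(G)$, let $\Y(K)$ be the set of marks $W$ with $x_W\in K$. Let $G_K$ be obtained from $G$ by deleting the vertices of all other marks. Put
\[
B(K)=L^*\cap N_G(K),\qquad U(K)=K\cup N_{G_K}(K)\cup B(K).
\]
We call $K$ a \emph{piece} if there are \emph{guards} $p_1,\ldots,p_m\in V(G)$, with $m\leq8$, such that the sets $A_i=N_G(p_i)\cap U(K)$ satisfy the following.
\begin{itemize}
\item[(P1)] $K$ is a component of $G_K-N_G[\{p_1,\ldots,p_m\}]$.
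\item[(P2)] $B(K)\subseteq A_1\cup\cdots\cup A_m$, and each $B(K)\cap A_i$ is a clique of $G$.
\item[(P3)] $G\langle U(K);A_1,\ldots,A_m\rangle$ is thin, where the only marks kept are those of $\Y(K)$ and of the tips.
\end{itemize}
By (P1) and (P2), the union of the ports is $U(K)\setminus K$, and $|B(K)|\leq16$. So the \emph{description} of a piece, consisting of $K$, $\Y(K)$, $B(K)$ and the guards, is one of $2^\kappa n^{O(1)}$ possibilities that can be listed without knowing $L^*$.

A \emph{substitute} for $K$ is a set $M\subseteq K$ with one vertex in each mark of $\Y(K)$ and none in other marks, such that $M\cup B(K)$ and $(L^*\cap K)\cup B(K)$ have the same pattern on $\Y(K)\cup B(K)$.

\begin{lemma}\label{l-step}
Suppose we are given the description of a piece $K$ and a table that contains a substitute for every piece with fewer marks. Then we can list sets, one of which is a substitute for $K$, in time $f(\kappa)$ times a polynomial in $n$ and the size of the table.
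\end{lemma}

Lemma~\ref{l-thin} follows. Run Lemma~\ref{l-step} on all possible descriptions, in order of increasing number of marks. For each description and each pattern, store one listed set that selects the right marks and has that pattern, if there is one. The table always has size $f(\kappa)n^{O(1)}$. Every component of $G$ is a piece without guards, and substitutes for the components together form a solution.

\subsection{Zones}

We begin the proof of Lemma~\ref{l-step}. Start with $U=U(K)$ and the graph in (P3). If $\Y(K)\neq\emptyset$, pick $W_0\in\Y(K)$, and guess $x=x_{W_0}$ and its neighbor in $L^*$, if any. Delete $W_0$ from $U$ and from the ports. Add $x$ as a further guard, with port $N_G(x)\cap U$. Let $\Gamma$ be the resulting graph with ports and tips. It is thin by Lemma~\ref{l-handle}, with $\{x\}$ and the old tips as handles. Let $\Y$ be the set of remaining marks of $\Y(K)$, restricted to $U$, and let $L=L^*\cap U$.

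The \emph{anchors} are the marks of $\Y$ and the port vertices of $L$. All of them are known. A set $M\subseteq U$ is \emph{admissible} for a set of anchors if two conditions hold. Its port vertices are exactly those among these anchors. It has one vertex in each mark among these anchors and none in the other marks of $\Y$.

Since $L$ meets every port in a clique of $G$, an admissible set induces the same graph in $G$ and in $\Gamma$. In particular, $L$ is an induced linear forest in $\Gamma$. Each end of its paths is a port vertex or some $x_W$. It suffices to find a set $M$ that is admissible for all anchors and has the same pattern on them as $L$. Indeed, removing $B(K)$ from $M$ and adding $x$, if defined, then gives a substitute for $K$.

We treat the components of $\Gamma$ separately, so assume that $\Gamma$ is connected. If it has at most two tips, we regard it as a single \emph{zone} and use Lemma~\ref{l-solve} below. Otherwise, note that a tip is a leaf of any nontrivial induced tree containing it. As $\Gamma$ is thin, no induced tree contains three tips. So Lemmas~\ref{l-cs} and~\ref{l-reduce} give a reduced frame $(R,\eta)$.

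Let $z$ be a tip with root $\rho$, and let $e=\rho v$. The neighborhood of $z$ is a clique that meets a strip, so no floater is based at $\rho$. If $z$ is not a spot, its port lies in $\eta(e)$. If $z$ is a spot, then $\eta(e)=\{z\}$, and its port consists of $C_v\setminus\{z\}$ and some vertices of floaters based at $v$. In this case we call $v$ a \emph{port node}.

For a non-root node $v$, let $D_v$ consist of those vertices of floaters based at $v$ that are complete to $C_v$, or to $C_v\setminus W$ for some $W\in\Y$. At a port node these are exactly the floater vertices of the port.

\begin{lemma}\label{l-floater}
Let $F$ be a floater and $M\subseteq F$ a connected set that meets a mark~$W$.
\begin{itemize}
\item[(a)] If $F$ is based at a triangle, then $N(F)\subseteq W$.
\item[(b)] Let $F$ be based at $v$. If $M$ has a neighbor in $C_v\setminus W$, and $C_v\setminus W$ meets two end-sets at $v$, then some vertex of $M$ is complete to $C_v\setminus W$.
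\item[(c)] Let $F$ be based at $v$. If $M$ meets a second mark and has a neighbor in $C_v$, then every vertex of $C_v$ has a neighbor in $M$, and $M$ meets $D_v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let the triangle be $uvw$, and suppose that $y\in N(F)\setminus W$ is a spot of $uv$. Take legs along disjoint paths from $u$ and $v$ in $R-w$. Together with $F$ they are three pairwise anticomplete arms of $y$, a contradiction.

For (b) and (c) we first show the following.
\begin{itemize}
\item[$(*)$] If $y\in C_v\setminus W$ has a neighbor in $M$, then so does every $y'$ in another end-set at $v$.
\end{itemize}
If $y$ is a tip, this holds because its port is a clique. Otherwise, (F5) gives legs from $v$ that start at $y$ and $y'$ and follow paths with only $v$ in common. If $y'$ had no neighbor in $M$, then $M$, the first leg without $y$, and the second leg would be pairwise anticomplete arms of $y$. This proves $(*)$.

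(b) Take a shortest path in $M$ from $W$ to a vertex $w$ with a neighbor in $C_v\setminus W$. Apply $(*)$ repeatedly to this path. It shows that $w$ is complete to $C_v\setminus W$.

(c) Every vertex of $C_v$ avoids one of the two marks. So $(*)$ shows that all of $C_v$ has neighbors in $M$. There are at least three end-sets at $v$ and the marks are disjoint. Hence for one of the two marks, the rest of $C_v$ meets two end-sets. Now apply (b). \qed
\end{proof}

\begin{lemma}\label{l-two}
Let $e=uv$, where $v$ is not a root, and let $y\in C_v\setminus\eta(e)$ not be a tip. Let $Q,Q'$ be anticomplete paths that avoid $C_v\setminus\eta(e)$. Suppose that each starts at a neighbor of $y$ in $\eta(e)$ or in a floater based at $v$, and that they end in marks $W,W'$ of $\Gamma$. Then $y\in W\cup W'$.
\end{lemma}

\begin{proof}
Let $y\in\eta(vu')$, and take disjoint paths from $u$ and $u'$ to roots in $R-v$. Take a leg that starts at $y$ and follows $vu'$ and the path from $u'$. Removing $y$ from it gives an arm $Q''$ of $y$.

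Let $T$ be the union of $\eta(e)$ and the floaters based at $u$, at $v$, or at a triangle through $e$. Then $N(T)\subseteq(C_u\cup C_v)\setminus\eta(e)$, so $Q''$ is anticomplete to $T$. The paths $Q,Q'$ start in $T$. They can leave it only through $C_u\setminus\eta(e)$, and only after meeting $\eta(e,u)$.

Suppose that neither or both of them meet $\eta(e,u)$. As they are anticomplete, both then stay in $T$. Suppose instead that only one of them, say $Q$, meets $\eta(e,u)$. Cut $Q$ at its first vertex there. Unless this vertex is a tip, append a leg along the path from $u$. The new $Q$ is anticomplete to $Q'$ and $Q''$.

In either case $y$ has three pairwise anticomplete arms unless $y\in W\cup W'$. \qed
\end{proof}

We apply Lemma~\ref{l-two} as follows. Two non-adjacent vertices of $L$ start anticomplete subpaths of $L$ that lead to ends of paths of $L$. If such an end is a port vertex, append the tip of its port. The two paths remain anticomplete and now end in marks of $\Gamma$. We call them \emph{escape paths}.

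As $L$ has no triangle, it meets at most two end-sets at a node $v$. We call $v$ \emph{idle}, \emph{closed} or \emph{open} if it meets zero, one or two, respectively. If it meets only $\eta(e,v)$, then $e$ \emph{closes} $v$. If $v$ is open and $L$ meets $\eta(e,v)$, then $v$ is an \emph{exit} of $e$. There are three kinds of \emph{zones}.
\begin{enumerate}
\item For every edge $e$ whose strip meets $L$, the zone $Z(e)$ consists of $\eta(e)$ and the floaters based at nodes closed by $e$. If $e$ closes both its ends, we add the floaters that are based at a triangle through $e$ and contain no $x_W$.
\item For every idle or open node $v$, the zone $Z(v)$ is the union of the floaters based at $v$.
\item Every floater that is based at a triangle and contains some $x_W$ is a zone.
\end{enumerate}
The zones are disjoint. A zone \emph{holds} an anchor if it contains the corresponding vertex of $L$. It is \emph{active} if it holds at least one.

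\begin{lemma}\label{l-zones}
The following hold.
\begin{itemize}
\item[(a)] If $v$ is open, then $L\cap C_v$ consists of two adjacent vertices. Every component of $L\cap Z(v)$ contains some $x_W$ and is anticomplete to $C_v\setminus W$.
\item[(b)] The zones cover $L$. The only edges of $L$ between zones are those inside the sets $C_v$ with $v$ open.
\item[(c)] If an inactive zone meets $L$, then it is a strip with two exits, and $L$ meets it in a rung.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the first statement fails, then $L\cap C_v$ is a path $aya'$, with $a,a'$ in one end-set and $y$ in another. Then $v$ is not a port node. Apply Lemma~\ref{l-two} to escape paths from $a$ and $a'$. It puts $y$ in the mark at the end of one of them. This is impossible, since $L$ has only one vertex in each mark.

So let $L\cap C_v=\{y,y'\}$, and let $M$ be a component of $L\cap Z(v)$. As $L$ has no cycle, at most one edge of $L$ leaves $M$. Thus $M$ contains an end of a path of $L$. No vertex of $M$ is adjacent to both $y$ and $y'$. So this end is not a port vertex, and it is some $x_W$. As $y,y'\notin W$, Lemma~\ref{l-floater}(b) shows that $M$ is anticomplete to $C_v\setminus W$.

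(b) By (a), only floaters $F$ based at triangles need an argument. If $x_W\in F$, then no edge of $L$ leaves $F$, by Lemma~\ref{l-floater}(a). Otherwise two edges of $L$ leave each component of $L\cap F$. They lead to two non-adjacent spots, which must belong to the same edge $e$. By (a), $e$ closes both its ends. Hence $F$ and its neighbors in $L$ lie in $Z(e)$.

(c) In an inactive zone, two edges of $L$ leave each component of $L$ restricted to the zone. By (a) and (b), each exit provides exactly one such edge, and there are no others. \qed
\end{proof}

The \emph{ends} of $Z(e)$ are the ends of $e$, and the only end of $Z(v)$ is $v$. A zone $Z$ \emph{owns} a non-root node $v$ if $Z=Z(e)$ and $e$ closes $v$, or if $Z=Z(v)$ and $v$ is idle. An end $v$ of $Z$ is \emph{degenerate} if $Z$ owns $v$ and at most four marks of $\Y$ cover $C_v\setminus Z$. A port node is never degenerate, because its tip lies in no mark of $\Y$.

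\begin{lemma}\label{l-clique}
If an end $v$ of $Z$ is neither a root nor degenerate, then $L\cap Z\cap(C_v\cup D_v)$ is a clique.
\end{lemma}

\begin{proof}
If $Z$ does not own $v$, the set has at most one vertex by Lemma~\ref{l-zones}(a). If $v$ is a port node, the set lies in a port. In the remaining case, suppose that it has non-adjacent vertices $a,a'$. Each of them is adjacent to all of $C_v\setminus Z$, apart from the vertices of at most one mark. Let escape paths from $a$ and $a'$ end in marks $W,W'$. As $v$ is not degenerate, $a$ and $a'$ have a common neighbor $y\in C_v\setminus Z$ outside $W\cup W'$. This contradicts Lemma~\ref{l-two}. (If $Z=Z(v)$, apply it with any edge at $v$ whose strip avoids $y$.) \qed
\end{proof}

\subsection{Solving and Gluing Zones}

\begin{lemma}\label{l-solve}
Suppose we are given an active zone $Z$, the anchors it holds, and which of its ends it owns. Within the time bound of Lemma~\ref{l-step} we can list subsets of $Z$, one of which, $M$, has the following properties.
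\begin{itemize}
\item[(a)] $M$ is admissible for these anchors.
\item[(b)] $M$ and $L\cap Z$ agree on $C_v$ for every end $v$ not owned by $Z$. They have the same pattern on the anchors and these common vertices.
\item[(c)] If $Z=Z(v)$ with $v$ open, then all neighbors of $M$ in $C_v$ lie in marks held by~$Z$.
\end{itemize}
\end{lemma}

\begin{proof}
A zone of the third kind meets a single mark $W$, by Lemma~\ref{l-floater}(a). Hence $L\cap Z=\{x_W\}$, and any vertex of $W\cap Z$ will do.

For the other zones we construct a set $\Sigma\subseteq Z$ and at most eight handles, each with a guard. By (F5), fix disjoint paths of $R$ from the ends of $Z$ to roots. At a port node, use the edge to the root of its tip. Then apply the following rules in order.

\head{Rule 1.} For an end that is a root with tip $z$, put $N[z]$ into $\Sigma$. The handle is $\{z\}$, and its guard is the guard of the port of $z$. If $\Gamma$ has at most two tips, do this for each tip.

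\head{Rule 2.} For every other non-degenerate end $v$, put $Z\cap(C_v\cup D_v)$ into $\Sigma$. The handle is a leg along the fixed path from $v$, and its guard is its first vertex. At a port node the leg is a tip, and we use the guard of its port instead.

\head{Rule 3.} For every degenerate end $v$, take at most four marks that cover $C_v\setminus Z$ and each meet it. Treat them one at a time. If $x_W\in Z\setminus\Sigma$, guess $x_W$, put $Z\cap N[x_W]$ into $\Sigma$, and make $\{x_W\}$ a handle with guard $x_W$.

\medskip
A handle vertex $x_W$ of Rule~3 has a neighbor in $C_v\setminus Z$. So it lies in $C_v$ or in a floater based at $v$. As it was outside $\Sigma$ when chosen, it has no neighbor in an earlier handle, nor in a floater based at a non-degenerate end. Thus the handles are pairwise anticomplete.

The set $\Sigma$ contains all tips and port vertices of $Z$. By Lemma~\ref{l-clique}, $L\cap\Sigma$ is a union of cliques, one for each handle. So it has at most $16$ vertices, and we guess it.

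Delete from $Z$ the set $\Sigma$ and every mark $W\in\Y$ with $x_W\notin Z\setminus\Sigma$. Consider the components $K'$ of the remainder that meet $L$. Those that meet a mark are known. Every other one contains a neighbor in $L$ of a vertex of $L\cap\Sigma$. So there are at most $32$ others, and we guess them.

Each $K'$ avoids the ports. Hence $K'\subseteq K$, $U(K')\subseteq U$, and the edges at $K'$ inside $U$ are the same in $G$ and $\Gamma$. Moreover, $\Y(K')$ is the set of marks that meet $K'$, and $B(K')\subseteq L\cap\Sigma$. Call $K'$ \emph{simple} if $|\Y(K')|\leq1$ and $B(K')$ is a union of at most two cliques.

\medskip\noindent
{\it Claim. Each $K'$ is simple, or is a piece with fewer marks than $K$.}

\smallskip\noindent
If $K$ has no marks, then no end is degenerate, so $K'$ is simple. Otherwise $K'$ has fewer marks than $K$, because $W_0$ was removed. We distinguish two cases.

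\head{Case 1.} $K'$ lies in a floater based at a non-degenerate end $v$.\\
Then $B(K')$ is a clique by Lemma~\ref{l-clique}. So we may assume that $K'$ meets two marks. As $K'$ avoids $D_v$, it is anticomplete to $C_v$ by Lemma~\ref{l-floater}(c). Hence every $c\in U(K')\setminus K'$ lies in $D_v$. No single mark of $\Y$ contains $C_v$, so $c$ has a neighbor in $C_v$. Lemma~\ref{l-floater}(c), applied to $K'+c$, shows that $c$ is complete to $C_v$. In this case we keep only the handle of $v$. Its neighborhood in $U(K')$ is $U(K')\setminus K'$.

\head{Case 2.} $K'$ lies in no such floater.\\
Here we keep all handles. The floaters based at a non-degenerate end attach to the rest of $Z$ only through $\Sigma$. So they neither meet $K'$ nor have neighbors in it.

The same holds for floaters based at triangles, unless both ends are degenerate. Indeed, if one end is not degenerate, then all spots of the strip lie in $\Sigma$. Also, $L$ contains no two non-adjacent spots of it, so by the proof of Lemma~\ref{l-zones}(b) it avoids these floaters in $Z$. In any event, a zone of the third kind has neighbors only in a deleted mark.

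It follows that every neighbor of $K'$ outside $Z$ lies in $C_v\setminus Z$ for a degenerate end $v$. Such a vertex is not in $L$, and by Rule~3 it lies in a mark outside $\Y(K')$. Therefore $U(K')\setminus K'\subseteq\Sigma$. By the three rules, each vertex of this set has a neighbor in a handle, while $K'$ is anticomplete to all handles.

\medskip
In both cases, every kept handle has the same neighbors in $U(K')$ as its guard has in $G$. For a tip this is the definition of its port. For $\{x_W\}$ it holds because $x_W$ lies in no port. For a leg from a non-port node $v$, only the first vertex $p$ has neighbors in $U(K')$. None of these shares a port with $p$: a port lies in one strip or at one port node, and $R$ is simple. So these edges are edges of $G$.

This gives (P1). It also gives (P2), because $L$ meets each of these neighborhoods in a clique. Every kept handle meets a mark disjoint from $U(K')$, namely a tip or the mark of $x_W$. Finally, if a port of $\Gamma$ meets $U(K')$, then its tip is a kept handle. So completing the new ports in $\Gamma[U(K')]$ and in $G[U(K')]$ gives the same graph, and Lemma~\ref{l-handle} yields (P3). This proves the claim.

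\medskip
For each $K'$, guess the pattern of $(L\cap K')\cup B(K')$. If $K'$ is not simple, take any set from the table that lies in $K'$, selects the right marks and has this pattern.

If $K'$ is simple, go through the vertices $x'$ of its mark in $K'$. (Omit $x'$ if there is no mark.) The set $B(K')+x'$ has at most three components, so the pattern asks to join at most one group of them. If there is nothing to join, take $\{x'\}$. Otherwise take $x'$ together with all unmarked vertices of $K'$ that have no neighbor in a component outside the group. For $x'=x_W$ this is a substitute. We keep one choice that has the right pattern.

Let $M$ be the union of $L\cap\Sigma$ and these substitutes. Then (a) and (b) hold. In the situation of (c), we have $L\cap\Sigma=\emptyset$, and every $K'$ falls under Case~1. The non-simple ones are anticomplete to $C_v$. For a simple one we choose $x'$ anticomplete to $C_v\setminus W$, which is possible by Lemma~\ref{l-zones}(a). \qed
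\end{proof}

\head{Proof of Lemma~\ref{l-step}.}
If $\Gamma$ has at most two tips, Lemma~\ref{l-solve} finishes the proof. Otherwise we guess the following data, for which there are $f(\kappa)$ possibilities.

Guess how the anchors are distributed among the active zones, and the kind of each of these zones. A clique meets at most one floater, so this identifies the active zones of the second and third kinds. For each active $Z(v)$, guess whether $v$ is idle or open.

Let $Z(e_1),\ldots,Z(e_g)$ be the other active zones, and guess one end $v_j$ of each $e_j$. There are at most three options. Indeed, take an anchor held by $Z(e_j)$. If its vertex in $L$ lies in a floater, then the base of that floater contains an end of $e_j$. Otherwise, by (F1), any edge whose strip meets the anchor shares an end with~$e_j$.

For each end of $e_j$, guess whether it is closed by $e_j$, an exit of $e_j$, or neither. By Lemma~\ref{l-zones}(c), the exits of $e_1,\ldots,e_g$ are joined in pairs by disjoint paths of $R$, which may be single nodes. These paths use only open nodes, and each of their edges has a rung that avoids all marks and ports. Guess the pairing. For every active zone, guess the pattern of $L$ on its anchors and exits, where an exit stands for the vertex of $L$ in its end-set. These data determine the pattern of $L$ on all anchors.

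Next we color the edges of $R$ with $0,\ldots,g$. We want $e_j$ to have color $j$, and the edges of the above paths to have color $0$. Edges incident with no $v_j$ receive color~$0$. Among the other edges, at most $3g$ matter. So Lemma~\ref{l-hash} provides $f(\kappa)n^{O(1)}$ colorings, one of which is as wanted.

For every edge $e=v_ju$ of color $j$, run Lemma~\ref{l-solve} as though $e$ were $e_j$, forming its zone according to the guesses. Call $e$ a \emph{candidate} for $j$ if it would not close the end of an active zone $Z(v)$, and some listed subset of the zone has these properties:
\begin{itemize}
\item it is admissible for the guessed anchors and has the guessed pattern;
\item it has exactly one vertex in the end-set of each exit;
\item it avoids the end-set of each end that is neither an exit nor closed by $e$.
\end{itemize}
Keep one such set. The edge $e_j$ is a candidate for $j$. For each active zone of the second or third kind, keep one listed set that is admissible, has the guessed pattern and satisfies Lemma~\ref{l-solve}(c).

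We now build an instance of {\sc Disjoint Paths}. Start from $R$, and delete the idle nodes $v$ with $Z(v)$ active. Keep only the edges of color $0$ that have a rung avoiding all marks and ports. The \emph{positions} of the end $v_j$ of $e_j$ are $v_j$ alone. The positions of its other end are the other ends of the candidates for $j$. For every exit of every $e_j$, add a terminal adjacent to its remaining positions, and pair these terminals as guessed. For every end closed by some $e_j$, add two such terminals that form a pair. There are $O(g)$ pairs, and $L$ shows that a solution exists. Find one by Lemma~\ref{l-rs}.

For each exit or closed end, the first node after its terminal selects a position. (For a closed end, use either of its terminals.) This selects a candidate for each $j$. If the second end of $e_j$ has no terminal, take any candidate. Let $M$ be the union of the sets kept for these candidates, the sets kept for the other active zones, and one rung avoiding all marks and ports for every edge of $R$ on a path between exits.

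The colors ensure that these parts use different strips. The paths are disjoint. So at a node selected as a closed end, only one part meets $C_v$, and only this part uses floaters based there. At a node on a path between exits, exactly two parts meet $C_v$, in one vertex each. All other sets $C_v$ avoid $M$.

It remains to consider the sets kept for zones of the second and third kinds. The neighbors of such a set in the strips lie in its own marks, or in $C_v$ for a deleted node $v$. So it is anticomplete to the other parts. Hence $M$ is admissible, and its parts are joined exactly as the guessed pairing prescribes. It therefore has the same pattern as $L$. \qed

\medskip
This completes the proofs of Lemma~\ref{l-thin} and of Theorems~\ref{t-fpt} and~\ref{t-xp}.

\subsection{Consequences for Related Problems}\label{s-related}

Theorem~\ref{t-xp} and the hardness result of~\cite{MPSVb} give the following dichotomy.

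\begin{corollary}\label{c-dich}
Let $k\geq2$. On $H$-free graphs, \kIDP{} is polynomial-time solvable if $H\in\mathcal S$, and \NP-complete otherwise.
\end{corollary}

By the \emph{relaxed} problem we mean the version of~\cite{GPV15}, in which terminals of different pairs may be adjacent or coincide.

\begin{corollary}
Let $H\in\mathcal S$. On $H$-free graphs, {\sc $k$-in-a-Path}, {\sc $k$-in-a-Cycle} and the relaxed problem can be solved in $f(k)n^{O(k)}$ time.
\end{corollary}

\begin{proof}
In each problem, deleting the given vertices from a minimal solution leaves at most $k$ mutually induced paths. Guess their ends and how they are paired, and check the adjacencies with the given vertices. Delete the given vertices and all their other neighbors. Delete the closed neighborhood of each one-vertex path. Then apply Theorem~\ref{t-xp}. \qed
\end{proof}

\begin{remark}
Lemma~\ref{l-thin} also implies the theorem of~\cite{GPV15} for the relaxed problem on claw-free graphs. After the preprocessing of~\cite{GPV15}, the terminal vertices are independent and each represents at most two terminals, from different pairs. Delete every vertex adjacent to two terminal vertices that do not form a pair. A component with at most three terminal vertices is solved by the preceding corollary.

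In any other component, each terminal vertex $u$ starts a shortest path $uvww'$. As there is no claw, the sets $N(u)\setminus N[v]$, $(N(u)\cap N(v))\setminus N(w)$ and $N(u)\cap N(w)$ are cliques. They partition $N(u)$. For every terminal, guess which clique contains the next vertex of its path, and whether this path has length two. In the latter case, the two cliques of the pair give a single mark, their intersection. Otherwise the mark is the clique without the neighbors of other terminal vertices. Delete the terminal vertices and their unmarked neighbors. The remaining marked graph is claw-free, and hence thin.
\end{remark}

\section{Longer Claws}\label{s-hard}

We now show that Theorem~\ref{t-fpt} fails for legs of length three.

\begin{theorem}\label{t-hard}
\IDP{} is \W$[1]$-hard on graphs that are $S_{3,3,3}$-free and $K_{1,4}$-free. Unless the Exponential Time Hypothesis fails, it has no $f(k)n^{o(k/\log k)}$-time algorithm on these graphs.
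\end{theorem}

\begin{proof}
We reduce from binary constraint satisfaction. The input is a simple graph $J$ with $m$ edges and no isolated vertices, together with a nonempty relation $R_e\subseteq\{1,\ldots,N\}^2$ for each edge $e$. We seek values $i_u$ such that $(i_u,i_v)\in R_e$ for every edge $e=uv$. This problem contains {\sc Clique}, so it is \W[1]-hard with parameter~$m$. Under the Exponential Time Hypothesis it has no $f(m)N^{o(m/\log m)}$-time algorithm~\cite{Ma10}.

We first build a graph $G_0$ with \emph{demands} and \emph{hubs}. Each hub has a list of \emph{permitted} pairs of incident edges.
\begin{itemize}
\item For $u\in V(J)$, take a path $\Pi_u$ from $q_{u,0}$ to $q_{u,N}$ through $q_{u,1},\ldots,q_{u,N-1}$. Between $q_{u,i-1}$ and $q_{u,i}$ it has one vertex $w_{u,i,e}$ for each edge $e$ at $u$. Add a hub $h_u$ adjacent to all $q_{u,i}$. For each $i$, permit the pair of edges to $q_{u,i-1}$ and $q_{u,i}$. The demand is $(q_{u,0},q_{u,N})$.
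\item For $e=uv$, add a vertex $a_e$ adjacent to all $w_{u,i,e}$, a vertex $b_e$ adjacent to all $w_{v,j,e}$, and a hub $h_e$ adjacent to both sets. For each $(i,j)\in R_e$, permit the pair of edges to $w_{u,i,e}$ and $w_{v,j,e}$. The demand is $(a_e,b_e)$.
\end{itemize}
A \emph{routing} consists of disjoint paths for the demands, such that the edges used at each hub are contained in a permitted pair.

A satisfying assignment gives a routing. The path for $u$ follows $\Pi_u$, except that it passes from $q_{u,i_u-1}$ to $q_{u,i_u}$ through $h_u$. The path for $e=uv$ is $a_e\,w_{u,i_u,e}\,h_e\,w_{v,i_v,e}\,b_e$.

Conversely, consider a routing. No path passes through an end of another demand. So the path for an edge $e$ must use some hub $h_{e'}$ with $e'\in E(J)$. There are $m$ such paths and $m$ such hubs. Hence each of these paths uses exactly one of them, and the other paths use none. As $J$ is simple, the path for $e=uv$ uses $h_e$. So it contains $w_{u,i,e}$ and $w_{v,j,e}$ for some $(i,j)\in R_e$. The path for $u$ lies in $\Pi_u+h_u$ and cannot be $\Pi_u$. Thus it uses a permitted pair at $h_u$, say the one for $i_u$, and covers all of $\Pi_u$ except the vertices $w_{u,i_u,e}$. It follows that $(i,j)=(i_u,i_v)$, so the values $i_u$ form a satisfying assignment.

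Attach a pendant edge to each end of a demand, and take the line graph. The pendant edges become terminals. For a hub $h$, let $C_h$ be the clique of edges incident with $h$. For every permitted pair $\pi$ at $h$, add a \emph{selector} adjacent to $C_h\setminus\pi$. Make the selectors of $h$ a clique. Add a pair of non-adjacent terminals $\sigma_h,\tau_h$ that are adjacent exactly to these selectors. Let $G$ be the resulting graph. It has $k\leq6m$ terminal pairs.

The path from $\sigma_h$ to $\tau_h$ contains a selector of $h$, and one selector suffices. No other path can use a selector of $h$. So this path has exactly the effect of confining the other paths to a permitted pair in $C_h$. Mutually induced paths in the line graph correspond to disjoint paths in its preimage. Hence $G$ has a solution if and only if $G_0$ has a routing.

No two hubs are adjacent, so every neighborhood in $G$ is covered by three cliques. Thus $G$ is $K_{1,4}$-free. Suppose that $G$ has an induced $S_{3,3,3}$ with center $c$. The neighborhoods of $\sigma_h$ and $\tau_h$ are cliques, so $c$ is neither of them. If $c$ is a selector of $h$, then two legs start at $\sigma_h$ and $\tau_h$, and they cannot continue. So $c$ lies in the line graph.

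As line graphs are claw-free, one leg starts at a selector $x$ of some hub $h$, and $c\in C_h$. This leg avoids the clique $C_h$. So it stays among $\sigma_h$, $\tau_h$ and the selectors of $h$. But $x$ is adjacent to all other vertices of that set, so the leg has length at most two. This contradiction completes the proof. \qed
\end{proof}

\section{Conclusions}

We classified \kIDP{} on $H$-free graphs for every $k\geq2$ and every $H$. For the graphs $H=rS_{\ell,\ell,\ell}$ we also classified the parameterized complexity, with the boundary between $\ell=2$ and $\ell=3$.

We do not obtain a parameterized dichotomy for every $H$. Our theorems leave out the graphs $H\in\mathcal S$ that contain no $S_{3,3,3}$ and are not induced subgraphs of any $rS_{2,2,2}$. Examples are $S_{1,1,3}$ and long paths. These cases include a basic question on independent sets. Suppose that a graph has no induced path on $t$ vertices and is partitioned into $k$ cliques. For each clique, add a terminal pair adjacent exactly to that clique. The new graph has no induced path on $t+2$ vertices, and it has a solution if and only if the original graph has an independent set of size $k$. We do not know whether the latter problem is fixed-parameter tractable for every fixed $t$.

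It would also be interesting to know whether Theorem~\ref{t-fpt} extends to the relaxed problem, and whether {\sc $k$-in-a-Path} is fixed-parameter tractable on $H$-free graphs for every $H\in\mathcal S$.

\begin{thebibliography}{99}

\bibitem{ABPT25}
P.~Aboulker, \'E.~Bonnet, T.~Picavet and N.~Trotignon, Induced disjoint paths without an induced minor, arXiv:2502.05289.

\bibitem{ACPRT21}
T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski and S.~Thomass\'e, Induced subgraphs of bounded treewidth and the container method, Proc. SODA 2021.

\bibitem{Al98}
N.~Alon, Piercing $d$-intervals, Discrete Comput. Geom. 19 (1998) 333--334.

\bibitem{BLOPS20}
T.~Bellitto, S.~Li, K.~Okrasa, M.~Pilipczuk and M.~Sorge, The complexity of connectivity problems in forbidden-transition graphs and edge-colored graphs, arXiv:2009.12892.

\bibitem{Bi91}
D.~Bienstock, On the complexity of testing for odd holes and induced odd paths, Discrete Math. 90 (1991) 85--92.

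\bibitem{BM18}
A.~Brandst\"adt and R.~Mosca, Maximum weight independent set for $\ell$claw-free graphs in polynomial time, Discrete Appl. Math. 237 (2018) 57--64.

\bibitem{CPPT20}
M.~Chudnovsky, M.~Pilipczuk, Mi.~Pilipczuk and S.~Thomass\'e, Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs, Proc. SODA 2020, arXiv:1907.04585.

\bibitem{CS10}
M.~Chudnovsky and P.~Seymour, The three-in-a-tree problem, Combinatorica 30 (2010) 387--417.

\bibitem{Fa89}
M.~Farber, On diameters and radii of bridged graphs, Discrete Math. 73 (1989) 249--260.

\bibitem{Fe89}
M.R.~Fellows, The Robertson--Seymour theorems: a survey of applications, Contemp. Math. 89 (1989) 1--18.

\bibitem{FKLP12}
J.~Fiala, M.~Kami\'nski, B.~Lidick\'y and D.~Paulusma, The $k$-in-a-path problem for claw-free graphs, Algorithmica 62 (2012) 499--519.

\bibitem{GL20}
P.~Gartland and D.~Lokshtanov, Independent set on $P_k$-free graphs in quasi-polynomial time, Proc. FOCS 2020.

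\bibitem{GPV15}
P.A.~Golovach, D.~Paulusma and E.J.~van Leeuwen, Induced disjoint paths in claw-free graphs, SIAM J. Discrete Math. 29 (2015) 348--375, arXiv:1202.4419.

\bibitem{KK12}
K.~Kawarabayashi and Y.~Kobayashi, A linear time algorithm for the induced disjoint paths problem in planar graphs, J. Comput. System Sci. 78 (2012) 670--680.

\bibitem{MMN22}
K.~Majewski, T.~Masa\v{r}\'ik, J.~Novotn\'a, K.~Okrasa, M.~Pilipczuk, P.~Rz\k{a}\.zewski and M.~Soko{\l}owski, Max Weight Independent Set in graphs with no long claws: an analog of the Gy\'arf\'as' path argument, arXiv:2203.04836.

\bibitem{MPSVa}
B.~Martin, D.~Paulusma, S.~Smith and E.J.~van Leeuwen, Induced disjoint paths and connected subgraphs for $H$-free graphs, arXiv:2202.11595.

\bibitem{MPSVb}
B.~Martin, D.~Paulusma, S.~Smith and E.J.~van Leeuwen, Few induced disjoint paths for $H$-free graphs, arXiv:2203.03319.

\bibitem{Ma10}
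D.~Marx, Can you beat treewidth?, Theory of Computing 6 (2010) 85--112.

\bibitem{NSS95}
M.~Naor, L.J.~Schulman and A.~Srinivasan, Splitters and near-optimal derandomization, Proc. FOCS 1995, 182--191.

\bibitem{RTV21}
M.~Radovanovi\'c, N.~Trotignon and K.~Vu\v{s}kovi\'c, The (theta, wheel)-free graphs Part IV: induced paths and cycles, J. Combin. Theory Ser. B 146 (2021) 495--531.

\bibitem{RS95}
N.~Robertson and P.D.~Seymour, Graph minors XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995) 65--110.

\end{thebibliography}

\end{document}
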